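\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\ddb{i\partial\bar\partial}
\def\pr{\noindent\emph{Proof} : }
\def\no#1{\medskip\noindent #1\kern8pt}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\SU{\mathrm{SU}}
\newcommand\sign{\operatorname{sign}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Numerically trivial isometries of $\Spin(7)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C29, 14J32, 14J50}

\begin{document}

\begin{abstract}
Let $M$ be a compact, simply connected Riemannian 8-manifold with a parallel spinor; its $\hat A$-genus is 1, 2, 3 or 4. In the last two cases the isometry group of $M$ is known to act faithfully on rational cohomology. We show that this fails in the first two. In particular we construct a compact manifold with holonomy $\Spin(7)$ and an isometric involution which acts trivially on its rational cohomology.
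\end{abstract}

\maketitle

\section*{Introduction}

Call a diffeomorphism \emph{numerically trivial} if it acts trivially on rational cohomology. A numerically trivial automorphism of a K3 surface is the identity. This is false for Enriques surfaces \cite{MN}, but remains true for Hilbert schemes of K3 surfaces \cite{B}, for generalized Kummer manifolds \cite{O}, and, by a theorem of Jiang and Liu \cite{JL}, for all hyperk\"ahler fourfolds. The same question arises for the isometries of any simply connected Ricci-flat manifold with special holonomy. Numerically trivial isometries are the symmetries which the period map does not see; they include the stabilizers which occur in the comparison of moduli spaces made in \cite{CGH}.

In dimension 8 the Jiang--Liu theorem leaves two holonomy groups to consider, $\SU(4)$ and $\Spin(7)$. We settle both cases. Our main result is that \emph{there exists a compact manifold with holonomy $\Spin(7)$ which admits a numerically trivial isometric involution}. We do not determine the action of this involution on integral cohomology, nor whether it is isotopic to the identity.

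Since the $\hat A$-genus of such a manifold is 1, the involution must have fixed points. In \S 1 we deduce from the Lefschetz formulas a relation which the fixed locus has to satisfy. In \S 2 we give an example with holonomy $\SU(4)$, by a variant of the Borcea--Voisin construction \cite{Bo, V}, together with a non-compact version of it. In \S 3 we build an asymptotically cylindrical $G_2$-manifold, and in \S 4 we glue its product with a circle to the non-compact fourfold. This way of assembling a $\Spin(7)$-manifold was proposed by Braun and Sch\"afer-Nameki \cite{BS}.

\section{The fixed locus}

\noindent 1.1\kern8pt Let $M$ be a compact, simply connected 8-manifold with a torsion-free $\Spin(7)$-structure, given by a parallel 4-form $\Phi$. By \cite{J}, 10.6, we have
\[48\,\hat A(M)=3\sign(M)-e(M)\ ,\]
where $e$ is the topological Euler characteristic. Moreover $\hat A(M)$ equals $1,2,3$ or $4$ according as the holonomy is $\Spin(7)$, $\SU(4)$, $\mathrm{Sp}(2)$ or $\SU(2)\times \SU(2)$, and no other case occurs.

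A numerically trivial isometry of $M$ preserves every parallel form. If $\hat A(M)=4$ it is therefore a product of numerically trivial automorphisms of two K3 surfaces, and if $\hat A(M)=3$ it is an automorphism of a hyperk\"ahler fourfold. In both cases it is the identity (by \cite{JL} in the second).

\no{1.2} An involution in $\Spin(7)$ is conjugate to $-1$ or to the element $\mathrm{diag}(1,1,-1,-1)$ of $\SU(4)$. Thus the fixed locus of an involution $g$ preserving $\Phi$ consists of $n$ isolated points and of a 4-manifold $F$, which is oriented by $\Phi$.

\begin{proposition}
If $g$ is numerically trivial, then $\ 2n=3\sign(F)+e(F)$, and $F$ is not empty.
\end{proposition}

\pr Harmonic spinors on $M$ are parallel, and correspond to parallel forms. So the Lefschetz numbers of $g$ for the Dirac, signature and de Rham operators are $\hat A(M)$, $\sign(M)$ and $e(M)$. Let $\nu$ be the normal bundle of $F$. The fixed point formulas \cite{AS} give
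\[\hat A(M)=\frac{n}{16}-\frac{1}{32}\bigl(\sign(F)+p_1(\nu)\bigr)\ ,\quad \sign(M)=e(\nu)\ ,\quad e(M)=n+e(F)\ .\]
The signs in the first formula are determined pointwise, hence are those of the holomorphic Lefschetz formula for $\SU(4)$. The form $\Phi$ identifies $\Lambda^2_+\nu$ with $\Lambda^2_+T_F$, so that $p_1(\nu)+2e(\nu)=3\sign(F)+2e(F)$. Substituting in (1.1) gives the relation. If $F$ were empty we would get $n=0$ and $\hat A(M)=0$.\qed

\section{Calabi--Yau fourfolds}

\noindent 2.1\kern8pt From now on cohomology has rational coefficients. Let $V=\{1,\rho,\sigma,\iota\}$ be the Klein group. Consider a smooth algebraic surface $A$ with a symplectic form and a faithful action of $V$, such that $\rho$ and $\sigma$ are antisymplectic. The fixed loci $A^\rho$ and $A^\sigma$ are smooth curves, and $A^\iota$ is finite. We say that $A$ is \emph{admissible} if

\smallskip
$a)$ $\iota$ acts trivially on $H^*(A/\rho)$;

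$b)$ $\iota$ acts trivially on $H^*(A^\sigma)$;

$c)$ $A^\iota=A^\rho\cap A^\sigma$.

\smallskip
Let $A$ and $B$ be admissible. We let $V$ act on $A\times B$ by
\[(\rho,\sigma)\ ,\quad (\sigma,\rho)\ ,\quad (\iota,\iota)\ .\]
Note that $\rho$ and $\sigma$ are exchanged on the second factor. The quotient is singular along the images $F_1$ of $A^\rho\times B^\sigma$ and $F_2$ of $A^\sigma\times B^\rho$, and by $c)$ nowhere else. It is locally isomorphic to $(\C^2/\pm1)\times(\C^2/\pm1)$ at the points of the finite set $F_1\cap F_2$, and to $(\C^2/\pm1)\times\C^2$ at the other singular points. Blowing up $F_1$ and $F_2$ gives a smooth fourfold $Y(A,B)$ with trivial canonical bundle. The involutions $(\iota,1)$ and $(1,\iota)$ induce the same nontrivial involution $g$ of $Y(A,B)$.

\begin{lemma}
The involution $g$ is numerically trivial.
\end{lemma}

\pr Let $\pi:Y(A,B)\rightarrow (A\times B)/V$ be the resolution. We have $R^2\pi_*\Q=\Q_{F_1}\oplus\Q_{F_2}$ and $R^4\pi_*\Q=\Q_{F_1\cap F_2}$, with generators fixed by $g$; the other higher direct images vanish. Since $g$ has finite order, it suffices to show that it acts trivially on the $E_2$-term of the Leray spectral sequence.

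Let $H^*(A)^-$ be the $(-1)$-eigenspace of $\iota$. By $a)$, $\rho$ acts on it as $-1$, hence $\sigma$ acts as $+1$; the same holds for $B$. The $(-1)$-eigenspace of $g$ in $H^*(A\times B)^V$ is contained in $H^*(A)^-\otimes H^*(B)^-$. On this space $(\rho,\sigma)$ acts as $-1$, so the eigenspace is zero.

The cohomology of $F_1$ is a subspace of $H^*(A^\rho\times B^\sigma)$, on which $(1,\iota)$ acts trivially by $b)$. For $F_2$ we use $(\iota,1)$ instead. Finally $g$ fixes each point of $F_1\cap F_2$.\qed

\no{2.2} Here is an admissible K3 surface. Let $f(u,v)$ be a general real linear combination of the monomials $u^iv^j$ with $|i|+|j|\in\{0,2\}$, such that $f(1,1)>0$. The curve $f=0$ in $\P^1\times\P^1$ has bidegree $(4,4)$; its only singularities are nodes at the four points where $u,v\in\{0,\infty\}$. Let $T$ be the toric surface obtained by blowing up these points. The double covering of $T$ defined by $w^2=f(u,v)$ is a K3 surface $X$, with symplectic form $du\wedge dv/uvw$. We put
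\[\rho(u,v,w)=(u,v,-w)\ ,\qquad \iota(u,v,w)=(-u,-v,w)\ .\]

The involution of $X/\rho=T$ induced by $\iota$ belongs to the torus, which gives $a)$. Its fixed locus is the union of the four exceptional curves. Each of these meets the branch curve transversally in two points, so its preimage in $X$ is a smooth rational curve. Since $X^\iota$ is finite, $X^\sigma$ is the union of these four rational curves, and $\iota$ acts on each of them as $\rho$. This gives $b)$ and $c)$.

\begin{theorem}
The fourfold $Y(X,X)$ carries metrics with holonomy $\SU(4)$ for which $g$ is a numerically trivial isometry.
\end{theorem}

\pr The fourfold is projective. It is simply connected because $V$ is generated by elements with fixed points, and it has no holomorphic 2-form because $X\times X$ has no invariant one. Its Ricci-flat K\"ahler metrics therefore have holonomy $\SU(4)$. By Lemma 1, $g$ preserves every K\"ahler class, hence the corresponding Ricci-flat metric.\qed

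\medskip
The fixed locus of $g$ illustrates Proposition 1. It consists of 16 copies of $\P^1\times\P^1$, of 16 copies of the rational surface $X/V$, and of the square of the elliptic curve $X^\rho/\iota$. For these surfaces $3\sign+e$ equals respectively $4$, $-4$ and $0$.

\no{2.3} We also need a non-compact admissible surface. Let $\tilde S$ be the double covering of $\P^1\times\P^1$, with coordinates $(p,q)$, given by
\[w^2=a(p)+q^2b(p)\ ,\]
where $a$ and $b$ are even polynomials of degree 4 whose 8 roots are distinct. It is a smooth conic bundle over the $p$-line. The form $dp\wedge dq/w$ has no zero, and has a simple pole along the elliptic curve $E=\{q=\infty\}$. A component of a singular conic meets $E$ transversally in one point, so $\tilde S\smallsetminus E$ is simply connected.

The changes of sign of $p,q,w$ act on $\tilde S$. The symplectic involution $s(p,q,w)=(-p,-q,w)$ has four fixed points, given by $p\in\{0,\infty\}$, $q=0$. Let $\bar S$ be the minimal resolution of $\tilde S/s$, and $S$ the complement of the image of $E$. It is again simply connected. We let $\rho$ act by $w\mapsto -w$, and $\sigma$ by $p\mapsto -p$.

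\emph{The surface $S$ is admissible}. Indeed $S/\rho$ is the minimal resolution of $(\P^1\times\C)/\pm1$, a toric surface on which $\iota$ acts as an element of the torus. The curve $S^\sigma$ has three components, coming from $p=0$, $p=\infty$ and $q=0$. They are isomorphic to $\C$, $\C$ and $\P^1$, and each is preserved by $\iota$. Finally all the fixed points of $\iota$ satisfy $w=0$.

We put $W:=Y(X,S)$. It is simply connected, for the same reason as $Y(X,X)$.

\no{2.4} On $E$ the involution $s$ is a translation. Every elliptic curve with a point of order 2 is obtained in this way (Jacobi's quartic model). We choose $b$ so that, for a real number $k>0$ to be fixed later,
\[E\cong\C/k(\Z+i\Z)\ ,\qquad \rho(z)=-z\ ,\qquad s(z)=z+\frac k2\ ,\qquad \sigma(z)=\frac k2-z\ .\]
Let $V$ act on $X\times E$ as in (2.1). The quotient has transversal $A_1$ singularities along disjoint curves. Its resolution $N$ is a threefold with trivial canonical bundle and $b_1(N)=0$. The involutions $(\iota,1)$ and $(1,s)$ induce the same involution of $N$, which we still denote by $s$.

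Blowing up the closures of $F_1$ and $F_2$ in $(X\times\bar S)/V$ gives a compact orbifold $\bar W$ containing $W$. Near infinity it is the quotient by $s$ of a smooth family over a disk, with coordinate $1/q$ and central fibre $N$. Thus $\bar W\smallsetminus W=N/s$ is an anticanonical orbifold divisor, with normal bundle $(N\times\C)/(s,-1)$.

\section{A $G_2$-manifold with a cylindrical end}

\noindent 3.1\kern8pt By a \emph{Calabi--Yau structure} we mean a K\"ahler form and a holomorphic volume form, normalized at each point as in $\C^n$. If $(\omega,\Omega)$ is such a structure on a threefold, its product with a line (with coordinate $r$) has the torsion-free $G_2$-structure
\[\varphi=dr\wedge\omega+\Re\Omega\ ,\qquad *\varphi=\frac12\omega^2-dr\wedge\Im\Omega\ .\]

Let $(\omega_X,\Omega_X)$ be a Calabi--Yau structure on a K3 surface $X$. Let $\tau$ and $\iota$ be commuting holomorphic isometric involutions, with $\tau$ antisymplectic and $\iota$ symplectic. We denote by $L_\tau$ the resolution of $(X\times\C)/(\tau,-1)$, and put
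\[\omega_\C=\frac i2\,dz\wedge d\bar z\ ,\qquad \omega_0=\omega_X+\omega_\C\ ,\qquad \Omega_0=dz\wedge\Omega_X\ .\]
Then $\Omega_0$ extends to a holomorphic volume form on $L_\tau$. Rapidly decaying Ricci-flat metrics on such spaces have been constructed by Wang \cite{W}; we need the following form of this result.

\begin{lemma}
For $\varepsilon>0$ small enough, there is an $\iota$-invariant Calabi--Yau structure $(\omega,\Omega_0)$ on $L_\tau$ such that the exceptional fibres have area $\varepsilon$, and such that outside a compact set
\[\omega=\omega_0+\ddb v+h(z)\,\omega_\C\ ,\]
where the functions $v$ and $h$ decay exponentially with all their derivatives.
\end{lemma}

\pr For small $\varepsilon$ the resolution carries an invariant K\"ahler form $\omega_1$ which gives area $\varepsilon$ to the exceptional fibres and equals $\omega_0$ outside a compact set. Adding a small 2-form pulled back from a large annulus in $\C$, we may assume $\int(\omega_1^3-\omega_0^3)=0$.

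The metric $\omega_1$ has bounded geometry and quadratic volume growth, and is a product at infinity; it satisfies the condition SOB(2) of \cite{H}. On such a manifold, the Tian--Yau theorem \cite{TY} in the form of \cite{H}, Proposition 4.1, says the following: if $f$ has compact support and $\int(e^f-1)\omega_1^3=0$, the equation $(\omega_1+\ddb u)^3=e^f\omega_1^3$ has a solution $u$ which is bounded in $C^4$ and has $\int|\nabla u|^2<\infty$. We take $e^f\omega_1^3=\omega_0^3$, and put $\omega=\omega_1+\ddb u$. All derivatives of $u$ are bounded, by the Schauder estimates. The bounded function $u-\iota^*u$ satisfies a uniformly elliptic linear equation in divergence form. Since the volume growth is quadratic it is constant; so $\omega$ is invariant.

Since $\nabla u\in L^2$, the derivatives of $u$ tend to $0$ at infinity. There we write $u=u_0(z)+v$, where $v$ has mean value zero along $X$. We have $(\ddb u_0)^2=0$, so each nonlinear term of the equation contains $\ddb v$. Hence
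\[\Delta u=\beta\cdot\nabla^2v\ ,\]
where the tensor $\beta$ tends to $0$ with its derivatives. The function $\Delta u_0$ is the mean value of the right hand side along $X$, and $\Delta v$ is the remainder.

On functions on $X\times\C$ with mean value zero along $X$, the spectrum of $\Delta$ is bounded away from $0$. Therefore $\|v\|_{H^2}\leq C\|\Delta v\|_{L^2}$ for such functions. For $c>0$ small, this still holds with the weight $\exp(c\min(|z|,R))$, uniformly in $R$. Apply this to $v$, cut off to the region where $\beta$ is small; absorb the term containing $\beta$, and let $R$ go to infinity. We find that $v$ decays exponentially in $H^2$, and then with all its derivatives by elliptic regularity. So does $\Delta u_0$, and $\ddb u_0$ is a constant multiple of $\Delta u_0\cdot\omega_\C$.\qed

\medskip
Integrating $h\,\omega_\C$ radially from infinity, we see that $\omega-\omega_0$ is the differential of an exponentially decaying 1-form.

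\no{3.2} We return to the surface $X$ of (2.2). Complex conjugation of $u,v,w$ is an antiholomorphic involution $\delta_X$ which commutes with $V$; it has fixed points since $f(1,1)>0$. Choose a $V$-invariant K\"ahler class on which $\delta_X$ acts as $-1$. Let $(\omega_I,\omega_J,\omega_K)$ be the corresponding hyperk\"ahler triple, with $\omega_J+i\omega_K$ a real multiple of $du\wedge dv/uvw$. Then $\delta_X$ preserves $\omega_J$ and changes the sign of $\omega_I$ and $\omega_K$. In other words it is a holomorphic antisymplectic involution for the complex structure $J$.

Fix a $V$-invariant K\"ahler class $\alpha$ on $\bar S$. For $\lambda\geq1$, let $\kappa_\lambda$ be the pull back of $[\omega_I]+\lambda\alpha$ to $\bar W$, corrected by the exceptional divisors so that the exceptional fibres have area $\varepsilon$. We fix $\varepsilon$ so small that $\kappa_1$ is an orbifold K\"ahler class, and that Lemma 2 applies to $\rho$ and $\sigma$ (for the complex structure $I$) and to $\delta_X$ (for $J$). Then all the classes $\kappa_\lambda$ are K\"ahler.

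The map $(\delta_X,\ z\mapsto\bar z+ik/2)$ of $X\times E$ commutes with $V$ and $s$. It induces an antiholomorphic involution $\delta$ of $N$. Its compositions with the three nontrivial elements of $V$ act freely on $E$. So the fixed locus of $\delta$ is the image of $X^{\delta_X}\times\{\Im z=\pm k/4\}$. The singular locus of $(X\times E)/V$ lies over the points of $\frac k4\Z+\frac{ik}2\Z$, outside the strips $|\Im z\mp k/4|\leq k/8$.

\begin{lemma}
For $k$ large there is a Calabi--Yau structure $(\omega_N,\Omega_0)$ on $N$ with the following properties.

$a)$ The curvature is bounded and the injectivity radius is bounded below, independently of $k$.

$b)$ Over the strips we have $\omega_N=\omega_0+\ddb u$, where $u$ and each of its derivatives is $O(e^{-ck})$ for some $c>0$.

$c)$ We have $s^*\omega_N=\omega_N$ and $\delta^*\omega_N=-\omega_N$, and $[\omega_N]$ is the restriction of some $\kappa_\lambda$.
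\end{lemma}

\pr Over a disk of radius $k/10$ around a point of $\frac k4\Z+\frac{ik}2\Z$, the threefold $N$ is an open subset of $L_\rho$ or $L_\sigma$. There we use the form of Lemma 2, with $v$ and $h$ cut off between the radii $k/20$ and $k/10$; elsewhere we use $\omega_0$. This gives a K\"ahler form $\omega'$ with $\omega'^3=(1+O(e^{-ck}))\,\omega_0^3$. Adding an exponentially small 2-form pulled back from these annuli, we get $\int\omega'^3=\int\omega_0^3$.

The metrics $\omega'$ have uniformly bounded geometry, and volume $O(k^2)$. So the inverse of the Laplacian on H\"older spaces of functions of mean value zero is bounded by a power of $k$. The inverse function theorem then gives an exponentially small solution of $(\omega'+\ddb u)^3=\omega_0^3$. Put $\omega_N=\omega'+\ddb u$; then $a)$ and $b)$ hold.

The space $H^2(N)$ is the sum of $H^2(X)^V$, $H^2(E)$ and the span of the exceptional divisors. The component of $[\omega_N]$ in $H^2(E)$ has degree $k^2+O(1)$, and the other two are those of $\kappa_\lambda$. Thus $[\omega_N]=\kappa_{\lambda}|_N$ for a suitable $\lambda\geq1$. The two symmetries follow from the uniqueness of the Ricci-flat metric in a K\"ahler class.\qed

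\no{3.3} We will use two perturbation theorems: that of Joyce (\cite{J}, Theorem 13.6.1), and the asymptotically cylindrical version of his $G_2$ theorem due to Kovalev and Nordstr\"om (\cite{KN}, Theorem 3.1). After rescaling the metric they read as follows. Given $C>0$ and $\eta>0$, there exists $\eta'>0$ with the properties below, for all structures whose metric has curvature at most $C$ and injectivity radius at least $1/C$.

\smallskip
(J) \emph{Let $\Phi$ be a $\Spin(7)$-structure on a compact manifold, and $\psi$ a $4$-form with $d\Phi+d\psi=0$ and $\|\psi\|_{L^2}+\|d\psi\|_{L^{10}}\leq\eta'$. There is a torsion-free $\Spin(7)$-structure at $C^0$-distance at most $\eta$ from $\Phi$.}

\smallskip
(KN) \emph{Let $\varphi$ be a closed $G_2$-structure on a manifold with a cylindrical end, which is cylindrical and torsion-free on the end. Let $\psi$ be a compactly supported $3$-form with $d^*\psi=d^*\varphi$ and $\|\psi\|_{L^2}+\|\psi\|_{C^0}+\|d^*\psi\|_{L^{14}}\leq\eta'$. There is a torsion-free $G_2$-structure which differs from $\varphi$ by a form decaying exponentially with all its derivatives.}

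\smallskip
In both cases the solution is obtained by an iteration which involves no choice. It is therefore invariant under any finite group preserving the data.

\no{3.4} The involution $(\delta,-1)$ of $N\times\R$ preserves the $G_2$-structure $\varphi_N=dr\wedge\omega_N+\Re\Omega_0$. The quotient has one end, with cross-section $N$.

\begin{proposition}
For $k$ large, a resolution $P$ of $(N\times\R)/(\delta,-1)$ carries an $s$-invariant torsion-free $G_2$-structure $\varphi$ which converges exponentially to $\varphi_N$. The map $\pi_1(N)\rightarrow\pi_1(P)$ is surjective, and $P$ has no nonzero parallel $1$-form.
\end{proposition}

\pr Write $z=x+iy$, and put $\zeta=\frac k4-y-ir$. Over the strip around $y=k/4$ we have the identity
\[dr\wedge\omega_0+\Re\Omega_0=dx\wedge\Bigl(\omega_J+\frac i2\,d\zeta\wedge d\bar\zeta\Bigr)+\Re\bigl(d\zeta\wedge(\omega_K+i\omega_I)\bigr)\ .\]
The right hand side is the $G_2$-structure attached to the product Calabi--Yau structure on $(X,J)\times\C$. The involution acts there by $(\delta_X,\ \zeta\mapsto-\zeta)$, and fixes $x$. The two strips are exchanged by $V$, with stabilizer $\{1,\iota\}$. So we obtain a smooth manifold $P$ by replacing the region $|\zeta|<k/8$ with the corresponding region of
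\[(L_{\delta_X}\times\R/k\Z)\,/\,(\iota,\ x\mapsto x+k/2)\ .\]
Lemma 2 gives a torsion-free $G_2$-structure $\varphi_L$ on this space. The involution $s$ acts on it by translation of $x$.

Consider the region $k/16<|\zeta|<k/8$. By Lemma 2 and Lemma 3 $b)$, both $\varphi_L$ and $\varphi_N$ differ there from the product structure by the differential of a form which is $O(e^{-ck})$. The same holds for the dual 4-forms, by the formulas of (3.1). Cutting off invariant primitives, we get a closed $G_2$-structure $\varphi'$ and a closed 4-form $\chi$ on $P$. The form $\psi=\varphi'-*\chi$ is supported in this region, is $O(e^{-ck})$ with its derivatives, and satisfies $d^*\psi=d^*\varphi'$. The volume of the region is $O(k^3)$, and the geometry is bounded independently of $k$. Thus (KN) applies for $k$ large.

The resolution does not change the fundamental group, so $\pi_1(P)=\pi_1(N/\delta)$. This is a quotient of $\pi_1(N)$ because $\delta$ has fixed points. A parallel 1-form on $P$ converges to a parallel 1-form on $N\times\R$, which is a multiple $m\,dr$ since $b_1(N)=0$. It is coclosed and $P$ has only one end, so Stokes' formula gives $m=0$.\qed

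\section{The $\Spin(7)$-manifold}

\noindent 4.1\kern8pt We fix $k$ as in Proposition 2. We use the following theorem of Haskins, Hein and Nordstr\"om (\cite{HHN}, Theorems D and E). Suppose that a compact K\"ahler orbifold has an anticanonical divisor $N/s$ with smooth complement and normal bundle $(N\times\C)/(s,-1)$. Then every orbifold K\"ahler class $\kappa$ restricts on the complement to the class of an asymptotically cylindrical Calabi--Yau metric, unique for a given limit. Its cross-section is $(N\times S^1)/(s,-1)$, where $N$ carries the Ricci-flat metric in the class $\kappa|_N$.

By (2.4) and Lemma 3 $c)$, we get a $g$-invariant Calabi--Yau structure $(\omega,\Omega)$ on $W$ which converges exponentially to
\[\bigl(dt\wedge d\theta+\omega_N\ ,\ (d\theta-i\,dt)\wedge\Omega_0\bigr)\ .\]
Here $t$ is the cylindrical coordinate, and $\theta$ the arc length on $S^1$. On the cross-section $g$ acts by $(s,1)$, that is, by the half-turn of $S^1$. The $\Spin(7)$-structure $\frac12\omega^2+\Re\Omega$ converges to
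\[\frac12\omega_N^2+dt\wedge d\theta\wedge\omega_N+d\theta\wedge\Re\Omega_0+dt\wedge\Im\Omega_0\ .\]

Put $H=(P\times S^1)/(s,-1)$, with the torsion-free $\Spin(7)$-structure $d\theta\wedge\varphi+*\varphi$. By (3.1) it has the same limit, once we set $dr=-dt$. For $\ell$ large we truncate $W$ at $t=\ell$ and $H$ at $r=\ell$, and glue them along their boundary. We obtain a compact 8-manifold $M$. The involution $g$ extends to $M$, acting on $H$ by the half-turn of $S^1$.

\begin{theorem}
The manifold $M$ is simply connected. It carries a metric with holonomy $\Spin(7)$ for which $g$ is a numerically trivial isometric involution.
\end{theorem}

\pr By Proposition 2 the fundamental group of $W\cap H$ maps onto that of $H$. Since $W$ is simply connected, so is $M$.

The involution $g$ acts trivially on $H^*(W)$ by Lemma 1 and (2.3). On $H$ and on $W\cap H$ it belongs to a circle action, so it acts trivially on their cohomology. By the Mayer--Vietoris sequence it acts unipotently on $H^*(M)$, hence trivially.

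We construct the metric by the usual long neck argument (compare \cite{DY}). On each end, the 4-form differs from its limit by the differential of an exponentially decaying invariant form. Cutting off these primitives gives a closed invariant 4-form $\Phi'$ on $M$. It is a torsion-free $\Spin(7)$-structure outside a piece of the neck of fixed length, and on that piece it is within $O(e^{-c\ell})$ of the limit. Let $\Phi$ be the nearest $\Spin(7)$-structure, and $\psi=\Phi'-\Phi$. Then $d\Phi+d\psi=0$, the form $\psi$ is $O(e^{-c\ell})$ with its derivatives, and the geometry is bounded independently of $\ell$. For $\ell$ large, (J) gives a $g$-invariant torsion-free structure $\Phi_\ell$, and we can arrange that $\|\Phi_\ell-\Phi\|_{C^0}$ tends to $0$.

Suppose that the holonomy of $\Phi_\ell$ is not $\Spin(7)$, for a sequence of $\ell$ going to infinity. By (1.1) these metrics are K\"ahler. They converge in $C^0$ to the metric of $H$ on compact subsets of $H$. Being Ricci-flat, they converge smoothly after a change of coordinates and passage to a subsequence \cite{A}. The K\"ahler forms then subconverge to a non-degenerate parallel 2-form on $H$. Pulling it back to $P\times S^1$ and contracting with $\partial/\partial\theta$, we obtain a nonzero parallel 1-form on $P$. This contradicts Proposition 2.\qed

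\end{document}
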